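\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\Lda}{\Lambda}
\newcommand{\om}{\Omega}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{On blow up rates of singular solutions to the Lane-Emden equation near a compact set}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\frac{n}{n-2}<p<\frac{n+2}{n-2}$, we characterize the compact sets $\Lda$ on which a weak solution of $-\Delta u=u^p$, smooth elsewhere, can blow up. It can tend to infinity on $\Lda$ if and only if $\Lda$ has Newtonian capacity zero. It can do so at the rate $\dist(x,\Lda)^{-2/(p-1)}$ if and only if the Assouad dimension of $\Lda$ is less than $n-\frac{2p}{p-1}$.
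\end{abstract}

\section{Introduction}

A classical theorem of Gidas-Spruck \cite{GS} describes the isolated singularities of positive solutions of
\be\label{eq:LE}
-\Delta u=u^p,\qquad \frac{n}{n-2}<p<\frac{n+2}{n-2},\quad n\ge3.
\ee
A singularity at $0$ is either removable, or $u$ behaves like a multiple of $|x|^{-2/(p-1)}$; see also Caffarelli-Gidas-Spruck \cite{CGS}. The upper bound holds near every singular set. Indeed, by Pol\'a\v cik-Quittner-Souplet \cite{PQS}, each nonnegative classical solution of \eqref{eq:LE} in a domain $D\ne\R^n$ satisfies
\be\label{eq:upper}
u(x)\le C(n,p)\dist(x,\partial D)^{-\frac{2}{p-1}}.
\ee

Here we study the converse question: on which compact sets can a solution blow up, and how fast? We keep $p$ in the range of \eqref{eq:LE} and put
\[
m=\frac{2}{p-1},\qquad \kappa=n-\frac{2p}{p-1},
\]
so that $m+\kappa=n-2$, $mp=m+2$ and $0<\kappa<m$. Let $\om\subset\R^n$ be a bounded smooth domain, let $\Lda\subset\om$ be nonempty and compact, and write $d(x)=\dist(x,\Lda)$. We consider
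\be\label{eq:main}
\begin{cases}
-\Delta u=u^p&\mbox{in }\mathcal D'(\om),\\
u>0\ \mbox{ in }\om,\qquad u=0&\mbox{on }\partial\om,\\
u\in L^p(\om)\cap C^2(\om\setminus\Lda)\cap C(\overline\om\setminus\Lda).
\end{cases}
\ee
In particular, the equation holds across $\Lda$.

Mazzeo-Pacard \cite{MP} constructed solutions that are singular on a prescribed finite set, or on a disjoint union of smooth closed submanifolds of suitable dimensions. When these dimensions are less than $\kappa$, their solutions are comparable to $d^{-m}$ near $\Lda$. Fakhi \cite{Fa} treated submanifolds with boundary. Singular points and submanifolds lying on $\partial\om$ have recently been studied by Ao-Katayama-Wei \cite{AKW} and Song-Zou \cite{SZ}. Arbitrary closed singular sets were obtained by Pacard \cite{Pa93} for $p=\frac n{n-2}$, and by Chen-Lin \cite{CL} for $p$ in an interval above this value. Those constructions place point singularities on a countable dense subset, and do not give blow up uniformly on the set. For the critical exponent $\frac{n+2}{n-2}$, Li-Zhang \cite{LZ} have constructed complete Yamabe metrics on the complement of any closed subset of the sphere with at least two points and Hausdorff dimension less than $\frac{n-2}2$. As far as we know, the sets on which solutions of \eqref{eq:main} can tend to infinity, or can attain the rate in \eqref{eq:upper}, have not been characterized for any $p$ in our range.

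We first reduce such questions to a differential inequality. An \emph{admissible supersolution} is a positive, locally integrable, superharmonic function $w$ on an open neighborhood of $\Lda$ whose Riesz measure satisfies
\[
-\Delta w\ge w^p\ud x,\qquad (-\Delta w)(\Lda)=0.
\]
These conditions force $|\Lda|=0$. Conversely, if $|\Lda|=0$, then every solution of \eqref{eq:main} is an admissible supersolution. For $x\notin\Lda$ close to $\Lda$, let $\overline w(x)$ be the mean value of $w$ over the ball $B_{d(x)}(x)$.

\begin{thm}\label{thm:a}
For every admissible supersolution $w$ there are a solution $u$ of \eqref{eq:main} and a constant $c>0$ such that
\[
u(x)\ge c\,\overline w(x)\quad\mbox{for all }x\notin\Lda\mbox{ close to }\Lda.
\]
In particular, if $w\ge\phi(d)$ near $\Lda$ for a positive nonincreasing function $\phi$, then $u\ge c'\phi(d)$ near $\Lda$ for some $c'>0$.
\end{thm}

Some averaging is needed, since $w$ may have poles outside $\Lda$. The theorem does not follow from monotone iteration, because no singular subsolution is given. It leads to the following two characterizations.

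\begin{thm}\label{thm:b}
Problem \eqref{eq:main} has a solution with $u(x)\to\infty$ as $d(x)\to0^+$ if and only if $\Lda$ has Newtonian capacity zero.
\end{thm}

Thus the blow up set may have dimension $n-2$, whatever the value of $p$. The maximal rate is more restrictive. Recall that the Assouad dimension $\dim_A\Lda$ is the infimum of those $s$ for which there is a $C$ such that $\Lda\cap B_R(a)$ can be covered by $C(R/r)^s$ balls of radius $r$, for all $a\in\Lda$ and $0<r<R$.

\begin{thm}\label{thm:c}
Problem \eqref{eq:main} has a solution satisfying
\be\label{eq:two}
C^{-1}d^{-\frac2{p-1}}\le u\le C\,d^{-\frac2{p-1}}\quad\mbox{near }\Lda
\ee
for some $C>0$ if and only if $\dim_A\Lda<n-\frac{2p}{p-1}$.
\end{thm}

The Assouad dimension cannot be replaced by the Hausdorff dimension. For example, the countable set $\{0\}\cup\{e_1/j:j\ge1\}$ has Assouad dimension one, so it carries a solution satisfying \eqref{eq:two} exactly when $\kappa>1$.

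\begin{rem}
The range of $p$ is essential. If $1<p<\frac n{n-2}$, all weak solutions are smooth. If $p>\frac{n+2}{n-2}$, $\om$ is a ball and $\Lda$ is its center, then the Pohozaev identity excludes solutions satisfying \eqref{eq:two}, since the boundary terms on a small sphere of radius $r$ are $O(r^{n-2-2m})=o(1)$. We do not treat the two endpoint exponents.
\end{rem}

Our solutions are close to infinite sums $S$ of rescaled copies of the radial singular solution used in \cite{MP}. In general the regions where these copies are large overlap at infinitely many scales. We show that the single inequality $(-\Delta)^{-1}S^p\le(1+\va_0)S$ suffices to correct $S$ to an exact solution. Pointwise inequalities of this kind, with a small constant in place of $1+\va_0$, are familiar from the work of Kalton-Verbitsky \cite{KV} on measure data, and they were used for sums of bubbles in \cite{LZ}. In our setting the constant cannot be smaller than one, so each summand is corrected by its own linearized operator. The interaction $(\sum x_j)^p-\sum x_j^p$ is then controlled by its monotonicity and homogeneity.

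Section \ref{sec:pre} contains the facts we need about the radial solution and about supersolutions. The gluing result is proved in Section \ref{sec:glue}, Theorem \ref{thm:a} in Section \ref{sec:lower}, and Theorems \ref{thm:b} and \ref{thm:c} in Section \ref{sec:char}. In Section \ref{sec:app} we apply Theorem \ref{thm:a} to find all attainable lower bounds $\phi(d)$ near an Ahlfors regular set of dimension less than $n-2$.

\section{Preliminaries}\label{sec:pre}

We write $G\mu=c_n|x|^{2-n}*\mu$ for the Newtonian potential, normalized by $-\Delta G\mu=\mu$, and $\|\cdot\|$ for the norm of $L^\infty(\R^n)$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. Standard facts on superharmonic functions and capacity can be found in \cite{AG}. Since $(n-2)p>n$,
\be\label{eq:far}
G\big((1+|x|)^{-(n-2)p}\big)\le C(1+|x|)^{2-n}.
\ee

The first lemma is classical; see \cite{MP}.

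\begin{lem}\label{lem:U}
There is a positive radial function $U\in C^\infty(\R^n\setminus\{0\})$ with $U=G(U^p)$ such that, with $r=|x|$,
\[
U\asymp r^{-m}(1+r)^{-\kappa},\qquad -U'\asymp U/r,\qquad \lim_{r\to0}r^2U^{p-1}=m\kappa.
\]
\end{lem}

\begin{proof}
For $U=r^{-m}v(t)$ with $t=-\log r$, equation \eqref{eq:LE} becomes
\[
v''+(m-\kappa)v'-m\kappa v+v^p=0.
\]
Take the solution with $v\sim e^{\kappa t}$ as $t\to-\infty$. Since $m>\kappa$, the energy $\frac12v'^2-\frac{m\kappa}2v^2+\frac{v^{p+1}}{p+1}$ is negative and nonincreasing. Hence $v$ stays in a compact subset of $(0,\infty)$ for $t\ge0$, and it converges to $(m\kappa)^{1/(p-1)}$ by LaSalle's principle. This gives the bounds on $U$ and shows that $U^p\in L^1$. The function $U-G(U^p)$ is harmonic away from $0$, is $o(r^{2-n})$ at $0$ and vanishes at infinity, so it is zero. Finally, $-r^{n-1}U'=\int_0^rs^{n-1}U^p\ud s$ gives the bounds on $U'$.
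\end{proof}

The linearization at $U$ was analyzed in weighted H\"older spaces in \cite{MP}. We give a direct proof of the version needed here.

\begin{lem}\label{lem:lin}
There is a bounded linear operator $T$ on $L^\infty(\R^n)$ such that, for every $f$, the function $\varphi=U\,Tf$ is continuous in $\R^n\setminus\{0\}$ and satisfies there
\be\label{eq:lin}
\varphi=G(pU^{p-1}\varphi+U^pf).
\ee
\end{lem}

\begin{proof}
Put $V=pU^{p-1}\le Cr^{-2}$. It suffices to find $\varphi$, depending linearly on $f$, with
\be\label{eq:lin2}
-\Delta\varphi-V\varphi=U^pf\quad\mbox{in }\R^n\setminus\{0\},\qquad|\varphi|\le C\|f\|U.
\ee
Indeed, the difference of the two sides of \eqref{eq:lin} is then harmonic away from $0$ and is $O(U)$, so it vanishes. We split $f$ into its spherical mean and the remainder.

\emph{Step 1.} Let $f$ be radial. Then $\varphi=Uz$ solves the equation on $[r_0,\infty)$ if
\[
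z(r)=-\int_r^\infty\frac{1}{s^{n-1}U(s)^2}\int_s^\infty\tau^{n-1}U^{p+1}\big((p-1)z+f\big)\ud\tau\ud s.
\]
The right side is $O(r^{n-(n-2)p})$ times $\sup_{[r,\infty)}(|z|+|f|)$. For a large fixed $r_0$ there is therefore a unique bounded solution, and $|z|+|z'|\le C\|f\|$ on $[r_0,\infty)$. Continue it to $r<r_0$ by the differential equation. The function $y(t)=r^m\varphi$ satisfies
\[
y''+(m-\kappa)y'+(pv^{p-1}-m\kappa)y=-v^pf.
\]
As $t\to\infty$ the two coefficients tend to the positive numbers $m-\kappa$ and $(p-1)m\kappa$. The homogeneous equation is thus exponentially stable, and $|y|\le C\|f\|$ for $t\ge-\log r_0$. This gives \eqref{eq:lin2}.

\emph{Step 2.} Let $f$ have zero spherical means. The function $Z=-U'>0$ is annihilated by the operator
\[
\mathcal Lh=-h''-\frac{n-1}rh'+\frac{n-1}{r^2}h-Vh,
\]
and so $\mathcal Lh=-(r^{n-1}Z)^{-1}\big(r^{n-1}Z^2(h/Z)'\big)'$. Hence $\mathcal Lh\le0$ means that $h/Z$ is a convex function of the variable $\xi=\int_0^rs^{1-n}Z^{-2}\ud s$. Set
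\[
Y(r)=Z(r)\int_0^r\frac1{s^{n-1}Z(s)^2}\int_s^\infty\tau^{n-1}ZU^p\ud\tau\ud s,
\]
so that $\mathcal LY=U^p$. For $s\le1$, both the inner integral and $s^{n-1}Z^2$ are comparable to $s^{n-3-2m}$. For $s\ge1$, their quotient is $O(s^{n-(n-2)p})$. Therefore $0<Y\le CrZ\le CU$.

Consider the functions in $H^1_0(\{1/k<r<k\})$ with zero spherical means. For these, the Poincar\'e inequality on $\mathbb S^{n-1}$ gives
\[
\int(|\nabla\varphi|^2-V\varphi^2)\ge\int Z^2|\partial_r(\varphi/Z)|^2\ge c_k\int\varphi^2.
\]
So the equation in \eqref{eq:lin2} has a solution $\varphi_k$ in this class. Let $h(r)=\|\varphi_k(r\,\cdot)\|_{L^2(\mathbb S^{n-1})}$. Differentiating $(h^2+\va^2)^{1/2}$ twice, using the Cauchy-Schwarz and Poincar\'e inequalities and letting $\va\to0$, we get $\mathcal Lh\le C\|f\|U^p$ in distributions. By convexity, $h\le C\|f\|Y$. Interior estimates on dyadic annuli now give $|\varphi_k|\le C\|f\|U$ for $2/k<r<k/2$. A subsequence converges to a solution of \eqref{eq:lin2} with zero spherical means.

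There is only one solution that is $O(U)$ and has zero spherical means. Indeed, for the difference of two of them, $h/Z$ is nonnegative, convex in $\xi$ and $O(r)$. It vanishes at $\xi=0$, and it is $o(\xi)$ at infinity, where $\xi\asymp r^n$. So it is zero. This uniqueness gives the linear dependence on $f$.
\end{proof}

\begin{lem}\label{lem:nonlin}
There are $\delta_0,C_0>0$, depending only on $n$ and $p$, with $C_0\delta_0\le\frac12$, and a $C_0$-Lipschitz map $\theta\mapsto\zeta$ from $\{\|\theta\|\le\delta_0\}$ to $L^\infty(\R^n)$ sending $0$ to $0$, such that $W=(1+\zeta)U$ satisfies
\[
W=G(W^p)+\theta U.
\]
Moreover, $\zeta-\theta$ is continuous in $\R^n\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $Q(\zeta)=(1+\zeta)^p-1-p\zeta$. By \eqref{eq:lin}, it is enough to solve $\zeta=\theta+T(p\theta+Q(\zeta))$. Since $|Q'(\zeta)|\le C|\zeta|$ for $|\zeta|\le\frac12$, the contraction principle applies in a small ball and gives the Lipschitz dependence on $\theta$.
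\end{proof}

Now let $w$ be an admissible supersolution. Choose $R\in(0,1]$ such that $w$ is defined in a neighborhood of $\{d\le2R\}$. Let $\mu$ be the restriction of $-\Delta w$ to $\{d<R\}$, which is a finite nonzero measure. Define
\[
\Psi(x)=\int\big(d(x)+|x-y|\big)^{2-n}\ud\mu(y),\qquad x\notin\Lda.
\]

\begin{lem}\label{lem:super}
With constants depending on $w$, $R$ and $\Lda$, the following hold.
\begin{enumerate}
\item[(i)] $G\mu\le Cw$ in $\{d<R\}$, $w\le CG\mu$ in $\{d\le R/2\}$, and $\overline w\le C\Psi$ in $\{0<d\le R/4\}$.
\item[(ii)] For all $a\in\Lda$ and $r>0$,
\[
\mu(B_r(a))\le Cr^\kappa,\qquad\int(r+|y-a|)^{2-n}\ud\mu(y)\le Cr^{-m}.
\]
\item[(iii)] $G(\Psi^p)\le C\Psi$ in $\R^n\setminus\Lda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Riesz decomposition gives $G\mu\le w+C$ in $\{d\le R\}$ and $w\le G\mu+C$ in $\{d\le R/2\}$. The additive constants can be absorbed, since $w$ and $G\mu$ have positive lower bounds on these sets. The last claim follows because the mean of $|\cdot-y|^{2-n}$ over $B_r(x)$ is at most $C(r+|x-y|)^{2-n}$.

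(ii) For $r\le R$ we have $w\ge cr^{2-n}\mu(B_r(a))$ on $B_r(a)$, by (i). Hence
\[
\mu(B_r(a))\ge\int_{B_r(a)}w^p\ge c\,r^{n-(n-2)p}\mu(B_r(a))^p,
\]
which is the first bound. For $r>R$ it holds because $\mu$ is finite. The second bound follows by summing over dyadic annuli.

(iii) Applying (ii) at a point of $\Lda$ nearest to $x$, we find $\Psi\le Cd^{-m}$. On $B=B_{d(x)/2}(x)$ we have $\Psi\le C\Psi(x)$. So $B$ contributes at most $Cd(x)^2\Psi(x)^p\le C\Psi(x)$ to $G(\Psi^p)(x)$. For $y\notin B$ we have $3|x-y|\ge d(x)+|x-y|$. Also $\Psi^p\ud y\le Cw^p\ud y\le C\ud\mu$ in $\{d<R\}$. So $\{d<R\}\setminus B$ contributes at most $C\Psi(x)$ as well. Finally, $\Psi\le C(1+|y|)^{2-n}$ in $\{d\ge R\}$, while $\Psi(x)\ge c(1+|x|)^{2-n}$ everywhere. The remaining contribution is thus controlled by \eqref{eq:far}.
\end{proof}

\section{Gluing infinitely many point singularities}\label{sec:glue}

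Let $a_j\in\Lda$ and $\lda_j>0$ form a nonempty, at most countable family. Put
\[
t_j=|x-a_j|,\qquad U_j=\lda_j^{-m}U\Big(\frac{x-a_j}{\lda_j}\Big),\qquad S=\sum_jU_j,\qquad M=\sum_j\lda_j^\kappa.
\]
Then $U_j=G(U_j^p)$ and
\be\label{eq:Uj}
U_j\asymp t_j^{-m}(1+t_j/\lda_j)^{-\kappa}\asymp\min\{t_j^{-m},\lda_j^\kappa t_j^{2-n}\}.
\ee
If $M\le1$, the series for $S$ converges locally uniformly outside $\Lda$, and
\be\label{eq:S}
cM(1+|x|)^{2-n}\le S\le CMd^{2-n}.
\ee

\begin{prop}\label{prop:glue}
Suppose $|\Lda|=0$. There are $\va_0=\va_0(n,p)>0$ and $M_0=M_0(n,p,\om,\Lda)\in(0,1]$ such that, if $M\le M_0$ and
\be\label{eq:key}
G(S^p)\le(1+\va_0)S\quad\mbox{in }\R^n\setminus\Lda,
\ee
then \eqref{eq:main} has a solution with $u\asymp S$ near $\Lda$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the set of continuous functions $\theta$ on $\R^n\setminus\Lda$ with $\|\theta\|\le\delta_0$. For $\theta\in\mathcal B$, Lemma \ref{lem:nonlin} gives, after translation and scaling, functions $W_j=(1+\zeta_j)U_j$ that are continuous outside $\Lda$ and satisfy
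\be\label{eq:Wj}
W_j=G(W_j^p)+\theta U_j,\qquad\|\zeta_j\|\le\tfrac12.
\ee
Put $W=\sum_jW_j$. Let $h$ equal $W$ outside $\om$, and let it be the harmonic extension of $W|_{\partial\om}$ in $\om$. Define
\[
u=(W-h)_+,\qquad D=W^p-\sum_jW_j^p,\qquad E=W^p-(W-h)_+^p,
\]
and
\[
\Phi(\theta)=S^{-1}G(D-E).
\]
We denote by $h_0,D_0,E_0$ the functions corresponding to $\theta=0$, for which $W_j=U_j$.

\emph{Step 1.} We show that $G(D_0+E_0)\le4\va_0S$ if $\va_0\le1$ and $M_0$ is small.

Since $S=G(\sum_jU_j^p)$, condition \eqref{eq:key} says that $GD_0\le\va_0S$. By \eqref{eq:S} and the maximum principle, $h_0\le C_1M$ in $\R^n$, with $C_1=C_1(n,p,\om,\Lda)$. Where $S\ge pC_1M/\va_0$, we have $E_0\le pS^{p-1}h_0\le\va_0S^p$. Elsewhere, \eqref{eq:S} gives
\[
E_0\le S^p\le C_2M^p(1+|x|)^{-(n-2)p},
\]
where $C_2$ depends also on $\va_0$. By \eqref{eq:key}, \eqref{eq:far} and \eqref{eq:S},
\[
GE_0\le2\va_0S+CC_2M^{p-1}S\le3\va_0S
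\]
when $M_0$ is small.

\emph{Step 2.} We show that $\Phi$ is a contraction of $\mathcal B$ if $\va_0$ is small.

The functions
\[
(x_j)\mapsto\Big(\sum_jx_j\Big)^p-\sum_jx_j^p,\qquad(x,y)\mapsto x^p-(x-y)_+^p
\]
of nonnegative variables are nondecreasing in each variable and homogeneous of degree $p$. Moreover, $h$ depends linearly and monotonically on $W$. Since $W_j\le\frac32U_j$, it follows that
\[
0\le D\le(\tfrac32)^pD_0,\qquad0\le E\le(\tfrac32)^pE_0.
\]
Both are bounded by a multiple of $S^p$, which is locally bounded outside $\Lda$, and is integrable by \eqref{eq:key} and \eqref{eq:S}. Thus $\Phi(\theta)$ is continuous outside $\Lda$.

Let $\theta,\theta'\in\mathcal B$ and $s=\|\theta-\theta'\|$. Then $W_j\le(1+2C_0s)W_j'$ for all $j$, and hence
\[
D\le(1+2C_0s)^pD',\qquad E\le(1+2C_0s)^pE'.
\]
The same holds with $\theta$ and $\theta'$ exchanged. Since $s\le2\delta_0$, we obtain
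\[
|D-D'|+|E-E'|\le C_3s(D_0+E_0),\qquad C_3=C_3(n,p).
\]
By Step 1, $\|\Phi(0)\|\le4\va_0$ and $\Phi$ has Lipschitz constant at most $4C_3\va_0$. We take $\va_0=\min\{1,\delta_0/8,1/(8C_3)\}$, and then choose $M_0$ as in Step 1.

\emph{Step 3.} Let $\theta$ be the fixed point. Summing \eqref{eq:Wj} over $j$, we find
\[
W=G\Big(\sum_jW_j^p\Big)+G(D-E)=G(u^p).
\]
In particular $u\not\equiv0$. The function $G(u^p)-h$ is superharmonic in $\om$ and vanishes continuously on $\partial\om$. It is therefore positive in $\om$, and it coincides with $u$ outside $\Lda$. By elliptic regularity, $u$ solves \eqref{eq:main}. Finally,
\[
\tfrac12S-\tfrac32C_1M\le u\le\tfrac32S.
\]
As $u$ has a positive lower bound near $\Lda$, this gives $u\asymp S$ there.
\end{proof}

\section{Lower bound estimate near a singular set}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:a}]
Let $R$, $\mu$ and $\Psi$ be as in Lemma \ref{lem:super}. We move the mass of $\mu$ to a countable subset of $\Lda$.

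Put $r_k=2^{-k}R$. Choose finite sets $\Lda_0\subset\Lda_1\subset\cdots$ such that $\Lda_k$ is a maximal subset of $\Lda$ with mutual distances at least $r_k$. List their union as $\{a_j\}$. Set $\rho_j=r_k$, where $k$ is the first index with $a_j\in\Lda_k$. Then
\be\label{eq:sep}
|a_i-a_j|\ge\min\{\rho_i,\rho_j\}\quad\mbox{for }i\ne j.
\ee
If $r_{k+1}\le d(y)<r_k$, some $a_j\in\Lda_k$ satisfies $|y-a_j|<2r_k$, and we assign $y$ to the first such $j$. This partitions $\{0<d<R\}$ into Borel sets $A_j$ with
\be\label{eq:Aj}
|y-a_j|<\min\{4d(y),2\rho_j\}\quad\mbox{for }y\in A_j.
\ee
Because $\mu(\Lda)=0$, these sets carry all the mass of $\mu$. We discard the indices with $\mu(A_j)=0$. For $\eta\in(0,1)$, define $\lda_j$ by
\[
\lda_j^\kappa=\eta\,\mu(A_j),
\]
and use the notation of Section \ref{sec:glue}. By Lemma \ref{lem:super}(ii),
\be\label{eq:small}
M=\eta\,\mu(\R^n),\qquad\lda_j\le C\eta^{1/\kappa}\rho_j.
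\ee
Here and below, constants are independent of $j$, $x$, $\eta$ and the parameter $K$ of Claim 2.

\medskip
\emph{Claim 1}: $\eta\Psi\le CS$ in $\R^n\setminus\Lda$.
\medskip

For $y\in A_j$, \eqref{eq:Aj} gives $t_j+|y-a_j|\le|x-y|+8d(y)\le9(d(x)+|x-y|)$. By Lemma \ref{lem:super}(ii) and \eqref{eq:Uj},
\[
\int_{A_j}\big(d(x)+|x-y|\big)^{2-n}\ud\mu(y)\le C\min\{t_j^{-m},\mu(A_j)t_j^{2-n}\}\le C\eta^{-1}U_j(x).
\]
Summing over $j$ proves Claim 1.

Next fix $\gamma\in(1/p,1)$ and set
\[
F_j=t_j^{-m}(1+t_j/\lda_j)^{-\gamma\kappa}.
\]
Since $m+2+\gamma p\kappa>n$, the radial function $r^{-m-2}(1+r)^{-\gamma p\kappa}$ is integrable, and its potential is at most $C\min\{r^{-m},r^{2-n}\}$. By scaling,
\be\label{eq:Fj}
G(F_j^p)\le CU_j.
\ee

\emph{Claim 2}: For every $K\ge1$ we have, in $\R^n\setminus\Lda$,
\[
S\le\big(1+CK^{n-2}\eta^{m/\kappa}\big)\sup_jU_j+CK^{-(1-\gamma)\kappa}\sup_jF_j+C\eta\Psi.
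\]

Fix $x\notin\Lda$ and let $J=\{j:t_j<\rho_j/4\}$. This set is finite, since $t_j\ge d(x)$. If $j\notin J$ and $y\in A_j$, then $d(x)+|x-y|\le2t_j+2\rho_j\le10t_j$. Therefore
\[
\sum_{j\notin J}U_j\le C\eta\sum_{j\notin J}\mu(A_j)t_j^{2-n}\le C\eta\Psi.
\]
If $i,j\in J$ are distinct and $\rho_j\le\rho_i$, then \eqref{eq:sep} gives $t_i\ge\rho_j-t_j>\frac34\rho_j>3t_j$. Thus the numbers $t_j$, $j\in J$, are distinct, and
\be\label{eq:lac}
t_i>\tfrac34\rho_j>3t_j\quad\mbox{whenever }i,j\in J\mbox{ and }t_i>t_j.
\ee
Split $J$ into $J'=\{j\in J:t_j\le K\lda_j\}$ and $J''=J\setminus J'$.

Suppose $J'\neq\emptyset$, and let $j\in J'$ have the smallest $t_j$. Then $U_j\ge cK^{2-n}\lda_j^{-m}$ by \eqref{eq:Uj}. Using \eqref{eq:lac} and \eqref{eq:small}, we get
\[
\sum_{i\in J'\setminus\{j\}}U_i\le C\sum_{i\in J'\setminus\{j\}}t_i^{-m}\le C\rho_j^{-m}\le CK^{n-2}\eta^{m/\kappa}U_j.
\]

For $J''$ we use the splitting argument of Hedberg \cite{He}; compare \cite{LZ}. Let $X=\sup_jF_j(x)$. For $j\in J''$, the factor $(1+t_j/\lda_j)^{-\kappa}$ is at most $K^{-\kappa}$, and also at most $(Xt_j^m)^{1/\gamma}$. These two bounds agree when $t_j=t_*$, where $t_*^m=K^{-\gamma\kappa}/X$. By \eqref{eq:lac}, both sums below are dominated by geometric series, and
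\[
\sum_{j\in J''}U_j\le C\sum_{j\in J,\ t_j\ge t_*}K^{-\kappa}t_j^{-m}
+C\sum_{j\in J,\ t_j<t_*}X^{1/\gamma}t_j^{m(1/\gamma-1)}
\le CK^{-(1-\gamma)\kappa}X.
\]
Adding the three estimates proves Claim 2.

We now apply Minkowski's inequality in $L^p(c_n|x-y|^{2-n}\ud y)$ to Claim 2. By $U_j=G(U_j^p)$, \eqref{eq:Fj}, Lemma \ref{lem:super}(iii) and Claim 1,
\[
G\big(\sup_jU_j^p\big)\le S,\qquad G\big(\sup_jF_j^p\big)\le CS,\qquad G(\Psi^p)\le C\eta^{-1}S.
\]
Hence
\[
\big(G(S^p)\big)^{1/p}\le\Big(1+CK^{n-2}\eta^{m/\kappa}+CK^{-(1-\gamma)\kappa}+C\eta^{1-1/p}\Big)S^{1/p}.
\]
Choose $K$ large and then $\eta$ small, so that \eqref{eq:key} holds and $M\le M_0$. Proposition \ref{prop:glue} gives a solution $u\asymp S$ near $\Lda$. By Claim 1 and Lemma \ref{lem:super}(i), $u\ge c\,\overline w$ near $\Lda$.

For the last assertion, let $a\in\Lda$ be nearest to $x$. The set $B_{d(x)}(x)\cap B_{d(x)}(a)$ occupies a fixed fraction of $B_{d(x)}(x)$, and $d<d(x)$ on it. Thus $w\ge\phi(d)$ implies $\overline w\ge c\,\phi(d)$.
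\end{proof}

\section{Characterization of the singular sets}\label{sec:char}

\begin{proof}[Proof of Theorem \ref{thm:b}]
Suppose $u\to\infty$ as $d\to0^+$. For every $L>0$, the function $\min\{u,L\}$, redefined to be $L$ on $\Lda$, is constant near $\Lda$ and superharmonic in $\om$. Its increasing limit as $L\to\infty$ is superharmonic, finite outside $\Lda$ and infinite on $\Lda$. So $\Lda$ is polar, that is, it has capacity zero.

Conversely, suppose $\Lda$ has capacity zero, so that $|\Lda|=0$. Mollifying the equilibrium measures of small compact neighborhoods of $\Lda$, we obtain nonnegative $f_k\in C_c^\infty(\R^n)$ with
\[
\int f_k\le2^{-k},\qquad Gf_k\le1\ \mbox{ in }\R^n,\qquad Gf_k=1\ \mbox{ near }\Lda.
\]
Let $P=1+\sum_{k\ge1}Gf_k$. Then $P\to\infty$ as $d\to0$. For $1\le q<\infty$ we have $\int_\om(Gf_k)^q\le\int_\om Gf_k\le C2^{-k}$, so $P\in L^q(\om)$. It follows that $G(P^p\chi_\om)$ is bounded. Set
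\[
w=\va\big(P+G(P^p\chi_\om)\big).
\]
Then $\va P\le w\le C\va P$. In $\om$, the Riesz measure of $w$ is an integrable function that is at least $\va P^p$. Hence $w$ is admissible for small $\va$, and Theorem \ref{thm:a} gives the required solution.
\end{proof}

The relation between the Assouad dimension and integrals of negative powers of $d$ used below is known, as is its self-improvement; see Koskela-Zhong \cite{KZ} and Lehrb\"ack-Tuominen \cite{LT}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{thm:c}]
Suppose $\dim_A\Lda<s<\kappa$. Then $|B_r(a)\cap\{d<t\}|\le Cr^st^{n-s}$ for $a\in\Lda$ and $t\le r$. Since $n-s>m+2$, summing over dyadic values of $t$ gives
\be\label{eq:aik}
\int_{B_r(a)}d^{-m-2}\le Cr^\kappa.
\ee
Let $f=d^{-m-2}\chi_{\{d<1\}}$ and $0<d(x)<\frac12$. The contribution of $B_{d(x)/2}(x)$ to $Gf(x)$ is comparable to $d(x)^{-m}$. By \eqref{eq:aik}, the rest is at most $C\sum_{k\ge0}(2^kd(x))^{\kappa+2-n}\le Cd(x)^{-m}$. Thus $Gf\asymp d^{-m}$ there. As $mp=m+2$, the function $\va Gf$ is admissible for small $\va$. Theorem \ref{thm:a} gives the lower bound in \eqref{eq:two}, and \eqref{eq:upper} gives the upper bound.

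Conversely, let $u$ satisfy \eqref{eq:two}. By Theorem \ref{thm:b}, $|\Lda|=0$, so $u$ is admissible. Lemma \ref{lem:super}(ii) shows that \eqref{eq:aik} holds for all $a\in\Lda$ and all small $r$. In what follows $\rho$ is small.

Consider an $r$-separated subset of $\Lda\cap B_\rho(a)$, where $r\le\rho$. The balls of radius $r/2$ about its points are disjoint, and each contributes at least $cr^\kappa$ to $\int_{B_{2\rho}(a)}d^{-m-2}$. Hence the subset has at most $C(\rho/r)^\kappa$ points. Since $\kappa<n$, there is consequently a $\tau\in(0,1)$ such that
\be\label{eq:por}
|B_r(a)\cap\{d\ge\tau r\}|\ge\tfrac12|B_r|\quad\mbox{for all }a\in\Lda\mbox{ and all small }r.
\ee
Let $N_k$ be the cardinality of a maximal $\tau^k\rho$-separated subset of $\Lda\cap B_\rho(a)$. By \eqref{eq:por}, the set $\{\tau^{k+1}\rho/2\le d<\tau^k\rho/2\}$ contributes at least $cN_k(\tau^k\rho)^\kappa$ to $\int_{B_{2\rho}(a)}d^{-m-2}$. These sets are disjoint, so
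\[
\sum_{k\ge0}N_k\tau^{k\kappa}\le C.
\]
The counting bound above also gives $N_l\tau^{l\kappa}\le CN_k\tau^{k\kappa}$ for $k\le l$. Therefore $N_l\tau^{l\kappa}\le C/l$, uniformly in $a$ and $\rho$. Fix $l$ with $C/l\le\frac12$. Then every $\Lda\cap B_\rho(a)$ is covered by at most $\frac12\tau^{-l\kappa}$ balls of radius $\tau^l\rho$ centered on $\Lda$. Iterating, and using the compactness of $\Lda$ for large radii, we conclude that
\[
\dim_A\Lda\le\kappa-\frac{\log2}{l\log(1/\tau)}<\kappa.\qedhere
\]
\end{proof}

\section{Application to Ahlfors regular sets}\label{sec:app}

The set $\Lda$ is Ahlfors $s$-regular if it carries a Borel measure for which the mass of $B_r(a)$ is comparable to $r^s$, for all $a\in\Lda$ and $0<r\le1$. Examples are compact Lipschitz submanifolds, and self-similar sets satisfying the open set condition.

\begin{thm}\label{thm:d}
Let $\Lda$ be Ahlfors $s$-regular with $0\le s<n-2$, and let $\phi$ be a positive nonincreasing function on $(0,1)$. Problem \eqref{eq:main} has a solution with $u\ge c\,\phi(d)$ near $\Lda$, for some $c>0$, if and only if, as $r\to0$,
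\[
\phi(r)=\begin{cases}
O(r^{-m})&\mbox{when }s<\kappa,\\
O\big(r^{-m}|\log r|^{-\frac1{p-1}}\big)&\mbox{when }s=\kappa,\\
o(r^{s+2-n})&\mbox{when }s>\kappa.
\end{cases}
\]
\end{thm}

The logarithmic factor is the one found by Aviles \cite{Av} at isolated singularities when $p=\frac n{n-2}$. It also occurs in the constructions of Pacard \cite{Pa95} and Chan-DelaTorre \cite{CD} along smooth submanifolds of borderline dimension.

\begin{proof}
Since $\dim_A\Lda=s$, the case $s<\kappa$ follows from Theorem \ref{thm:c} and \eqref{eq:upper}. Let $s\ge\kappa$ and put $\alpha=n-2-s\in(0,m]$. Regularity gives
\[
|B_t(a)\cap\{d<r\}|\asymp t^sr^{n-s},\qquad|\{d<r\}|\asymp r^{n-s}
\]
for $a\in\Lda$ and $0<r\le t\le1$. In particular \eqref{eq:por} holds for some $\tau$. Let $\nu_r$ be the normalized Lebesgue measure on $\{d<r\}$. Then $\nu_r(B_t(x))$ is at most $C\min\{t^s,t^nr^{s-n}\}$, and it vanishes for $t\le d(x)-r$. If $d(x)\le1$, it is at least $ct^s$ for $t=2\max\{d(x),r\}$. Hence
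\be\label{eq:nu}
G\nu_r\asymp\max\{d,r\}^{-\alpha}\quad\mbox{in }\{d\le1\}.
\ee

\emph{Sufficiency.} For a summable sequence $b_k>0$, let $w=\va\sum_{k\ge1}b_kG\nu_{2^{-k}}$. Its Riesz measure is an integrable function. On $\{2^{-k-1}\le d<2^{-k}\}$ we have
\[
-\Delta w\ge c\,\va b_kd^{-\alpha-2},\qquad w\asymp\va\,d^{-\alpha}\sum_{l\ge1}b_l2^{-\alpha(k-l)_+}.
\]
If $s=\kappa$, take $b_k=k^{-p/(p-1)}$. Then $w\asymp\va k^{-1/(p-1)}d^{-m}$, and $w$ is admissible for small $\va$. If $s>\kappa$, let $e_k=\sup_{r\le2^{-k}}r^\alpha\phi(r)$, which decreases to $0$, and take $b_k=e_k-e_{k+1}+k^{-2}$. Then $c\,\va\phi(d)\le w\le C\va d^{-\alpha}$. Since $\alpha p<\alpha+2$, $w$ is again admissible for small $\va$. In both cases Theorem \ref{thm:a} applies.

\emph{Necessity.} Apply Lemma \ref{lem:super} with $w=u$, and put $\omega(r)=\mu(\{d<r\})$. For small $r$, Fubini's theorem and \eqref{eq:nu} give
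\be\label{eq:phi}
\phi(r)\le C\int u\ud\nu_r\le C\int G\nu_r\ud\mu\le Cr^{-\alpha}\omega(\sqrt r)+Cr^{-\alpha/2}.
\ee
As $\omega(0^+)=0$, this settles the case $s>\kappa$.

Let $s=\kappa$ and $\Sigma_r=\{\tau r\le d<r\}$. By \eqref{eq:por}, $\int_{\Sigma_r}|x-y|^{2-n}\ud x\ge cr^2$ whenever $d(y)<r$. Therefore $\int_{\Sigma_r}u\ge cr^2\omega(r)$. Since $|\Sigma_r|\le Cr^{m+2}$ and $(m+2)(p-1)=2p$, H\"older's inequality gives
\[
\omega(r)-\omega(\tau r)=\int_{\Sigma_r}u^p\ge c\,\omega(r)^p.
\]
By the convexity of $t^{1-p}$, we get $\omega(\tau r)^{1-p}\ge\omega(r)^{1-p}+c(p-1)$. Iteration yields $\omega(r)\le C|\log r|^{-1/(p-1)}$, and \eqref{eq:phi} completes the proof.
\end{proof}

\end{document}
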